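\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{open}{Open Question}
\newtheorem*{restated}{Theorem 3 (Restated)}

\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\Rex}{\BPP^{\mathrm{ex}}}
\newcommand{\Rst}{\BPP^{\mathrm{st}}}
\newcommand{\Rco}{\BPP^{\mathrm{co}}}
\newcommand{\Rdy}{\BPP^{\mathrm{dy}}}
\newcommand{\Or}{\textsc{Or}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Is Changing Noise Harder Than Fixed Noise\\in Query Complexity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a noisy decision tree, each query is answered incorrectly with probability at most $1/3$. Feige, Raghavan, Peleg, and Upfal considered two adversaries: a static one, who fixes the error probability once, and a dynamic one, who resets it at every query. Repeating queries shows that the second costs at most a logarithmic factor more than the first. We settle whether this factor is needed: there is a total boolean function with complexity $\Theta(N)$ against the static adversary and $\Theta(N\log N)$ against the dynamic one. We also show that any such gap requires both players to be adaptive. An adversary who fixes a separate rate for each input bit is no stronger than noise of a known rate, and every nonadaptive algorithm for noise of a known rate can be protected from the dynamic adversary at constant-factor cost.
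\end{abstract}

\section{Introduction}\label{sec:intro}

A noisy decision tree for a partial function $f\colon\{0,1\}^n\to\{0,1\}$ has two kinds of internal nodes. At a coin node it makes a random choice. At a query node it asks for an input bit $x_i$ and receives an answer that is flipped with some probability, called the noise rate of that node. A bit may be queried many times, with fresh noise each time. The cost of the tree is the largest number of queries on a path. It computes $f$ if, on every input in the domain and for every allowed choice of noise rates, its output is correct with probability at least $2/3$.

Which choices of rates should be allowed? There are four natural answers. Writing $\BPP(f)$ for noiseless randomized query complexity, we denote the four minimum costs as follows.
\begin{itemize}
\item $\Rex(f)$, for \emph{exact} noise: every rate equals $1/3$.
\item $\Rst(f)$, for the \emph{static} adversary of \cite{FRPU94}: all nodes share one unknown rate $\nu\le1/3$.
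\item $\Rco(f)$, for the \emph{coordinatewise} adversary of \cite{BGKW20}: all queries to $x_i$ share one unknown rate $\nu_i\le1/3$.
\item $\Rdy(f)$, for the \emph{dynamic} adversary of \cite{FRPU94}: each node has its own rate, at most $1/3$. Thus the rate may depend on the input and on everything that has happened so far, but not on future coins.
\end{itemize}
In all four models, a majority vote over repeated runs reduces the error. By Markov's inequality, a bound on the expected number of queries can therefore be made a worst-case bound at constant-factor cost.

An algorithm that makes $q$ queries with exact noise can be run against any of these adversaries. To answer one of its queries, we learn the true bit from $O(\log q)$ repetitions and then add the noise ourselves. Hence
\begin{equation}\label{eq:chain}
\Rex(f)~\le~\Rst(f)~\le~\Rco(f)~\le~\Rdy(f)~\le~O\bigl(\Rex(f)\cdot\log\Rex(f)\bigr).
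\end{equation}
\textit{Is the logarithm ever needed, and if so, at which step?} We answer both parts.

\subsection{Does the adversary matter?}

The adversary makes no difference for the standard examples. Parity and majority cost $\Theta(n\log n)$ in every model, because the lower bounds of \cite{FRPU94} hold for exact noise. The function $\Or$ costs $\Theta(n)$ in every model. The recent general lower bounds of Gu, Li, and Xu \cite{GLX26} are also proved for exact noise, so they cannot tell the models apart. As far as we know, nothing stronger than \eqref{eq:chain} has been shown for general $f$, and the following has been open since the two adversaries were introduced.
\[\text{\textbf{Question:}~~~Is $\Rdy(f)\le O(\Rst(f))$ for every total function $f$?}\]

There is intuition on both sides. The dynamic adversary can only remove noise, which looks like a favor to the algorithm. Such favors can be harmful, however. They shift the threshold for community detection \cite{MPW16}. In the broadcast model, Feige and Kilian \cite{FK00} introduced a noise-cancelling adversary to rule out protocols that rely on the statistics of the noise, as the parity protocol of Goyal, Kindler, and Saks \cite{GKS08} does.

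It is instructive to try the obvious candidate for a separation, even though it is only a partial function. Suppose we must distinguish $|x|\le n/2-\sqrt n$ from $|x|\ge n/2+\sqrt n$. With exact noise we query each bit $O(1)$ times and count the $1$s. A dynamic adversary can shift this count by $\Theta(n)$, which swamps the signal. It seems that we must now push each bit's error probability down to about $1/\sqrt n$, at cost $\Theta(n\log n)$. Our first two theorems show that this impression is wrong, and that a large class of other candidates fails as well.

\subsection{Noise rates that stay fixed}

The first three measures in \eqref{eq:chain} are the same up to constant factors.

\begin{theorem}[Fixed rates never cost more]\label{thm:fixed}
For every partial function $f$, \[\Rco(f)~\le~O(\Rex(f)).\]
\end{theorem}

This is a short application of Bernoulli factories \cite{NP05,Hub16}, which we give in Appendix~\ref{sec:fixed}. Independent samples with an unknown error rate can be converted into a sample whose error rate is exactly $1/3$. One consequence concerns composition. It is observed in \cite{BGKW20} that $\BPP(f\circ g^n)\le\Rco(f)\cdot\BPP(g)$. By Theorem~\ref{thm:fixed}, an algorithm for $f$ that works only for one known noise rate already yields such a bound for every inner function $g$.

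\subsection{Upper bound for nonadaptive algorithms}

The conversion above relies on the samples being identically distributed, so it does not apply to the dynamic adversary. A weaker substitute does: we can still produce an unbiased estimate of an input bit, if the estimate may lie outside $[0,1]$. This suffices for \emph{nonadaptive} algorithms, which choose a (possibly random) list of queries before seeing any answer.

\begin{theorem}[Nonadaptive algorithms can always be protected]\label{thm:nonadaptive}
If a partial function $f$ has a nonadaptive algorithm of cost $q$ for exact noise, then $\Rdy(f)\le O(q)$.
\end{theorem}

In particular, the candidate above has dynamic complexity $O(n)$. The proof, in Section~\ref{sec:nonadaptive}, uses the randomized debiasing method of McLeish \cite{McL11} and Rhee and Glynn \cite{RG15}.

\subsection{Lower bound for dynamic noise}

Our main result answers the question in the negative, with the largest gap that \eqref{eq:chain} permits.

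\begin{theorem}[Dynamic noise sometimes costs a logarithm]\label{thm:main}
For infinitely many $N$ there is a total function $f$ on $N^{O(1)}$ bits such that
\[\Rst(f)~=~\Theta(N)\qquad\text{and}\qquad\Rdy(f)~=~\Theta(N\log N).\]
\end{theorem}

The adversary in the lower bound is a mild one. It never turns a $0$ into a $1$, it ignores the algorithm's coins, and its rate for a query to $x_i$ depends on the past only through earlier answers for $x_i$.

To get around Theorem~\ref{thm:nonadaptive}, we arrange that an algorithm needs an actual \emph{sample} of noise, and that an unbiased estimate is of no use. The input defines a string $b$ and a hidden test. A copy of $b$ with exact noise passes the test, and passing reveals where the answer is stored. The adversary biases whatever the algorithm learns about $b$ by a polynomially small amount, in a direction that depends on the test. The algorithm cannot correct for this, because it can afford to read only a small part of the test.

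The proof is in Section~\ref{sec:main}. We make the function total with the cheat sheet method of Aaronson, Ben-David, and Kothari \cite{ABK16}. We hide the test behind random vertex names, as Childs et al.\ \cite{CCD03} hide a graph.

\section{Proof of Theorem~\ref{thm:nonadaptive}: Nonadaptive algorithms can always be protected}\label{sec:nonadaptive}

In this section bits are written as $\pm1$. We begin with two tools.

\begin{fact}\label{fact:estimate}
There is a procedure that makes $O(1)$ queries to $x_i$ in expectation and outputs a real number $\hat x$ with $\E[\hat x]=x_i$ and $\E[\hat x^2]\le9$, against every dynamic adversary.
\end{fact}

\begin{proof}
Query $x_i$ in batches numbered $0,1,2,\ldots$, and let $M_j$ be the majority answer in batch $j$. Each answer is wrong with probability at most $1/3$ given the past, so a batch size of $O(j+1)$ ensures $\Pr[M_j\ne x_i]\le8^{-j}/100$. After each batch, toss a fair coin to decide whether to continue. If $J$ is the last batch, output
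\[\textstyle\hat x~\coloneqq~M_0+\sum_{j=1}^{J}2^j(M_j-M_{j-1}).\]
The expected number of queries is $\sum_j2^{-j}\cdot O(j+1)=O(1)$.

Consider the infinite run in which every coin says to continue. It defines a random sequence $M_0,M_1,\ldots$. The adversary cannot see future coins, so the real run is distributed as a prefix of this run whose length $J$ is independent of the sequence, with $\Pr[J\ge j]=2^{-j}$. The term $2^j\cdot\mathbf 1[J\ge j]\cdot(M_j-M_{j-1})$ thus has expectation $\E[M_j]-\E[M_{j-1}]$. Its $L^2$ norm is at most
\[2^{j/2}\cdot2\cdot\Pr[M_j\ne M_{j-1}]^{1/2}~\le~2^{j/2}\cdot2\cdot(9\cdot8^{-j}/100)^{1/2}~=~0.6\cdot2^{-j}.\]
Summing over $j$ gives $\E[\hat x]=\lim_j\E[M_j]=x_i$ and $\E[\hat x^2]^{1/2}\le1.6$.
\end{proof}

\begin{fact}\label{fact:replace}
Let $g\colon\mathbb R^q\to\mathbb R$ be multilinear, and let $z_1,\ldots,z_q$ be independent $\pm1$ variables with means $\mu_1,\ldots,\mu_q$. Let $\hat z_1,\ldots,\hat z_q$ be real random variables such that, given $\hat z_1,\ldots,\hat z_{j-1}$, the variable $\hat z_j$ has mean $\mu_j$ and second moment at most $1$. Then
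\[\E[g(\hat z)]=\E[g(z)]\qquad\text{and}\qquad\E[g(\hat z)^2]\le\E[g(z)^2].\]
\end{fact}

\begin{proof}
Take $z$ independent of $\hat z$, and let $H_j\coloneqq g(\hat z_1,\ldots,\hat z_j,z_{j+1},\ldots,z_q)$. Condition on $\hat z_{<j}$ and $z_{>j}$. Then $H_j=A+B\hat z_j$ and $H_{j-1}=A+Bz_j$ for fixed numbers $A$ and $B$. Both have mean $A+B\mu_j$. The second moment of $H_{j-1}$ is $A^2+2AB\mu_j+B^2$, and that of $H_j$ is at most this. Chaining these comparisons from $H_q=g(\hat z)$ to $H_0=g(z)$ proves both statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
One \emph{trial} goes as follows. Sample the given algorithm's query list $i_1,\ldots,i_q$. Let $g(z)\in[-1,1]$ be the algorithm's expected output on this list when the answers are $z\in\{\pm1\}^q$, and extend $g$ multilinearly. For $j=1,\ldots,q$ in turn, apply Fact~\ref{fact:estimate} to $x_{i_j}$ and let $\hat z_j$ be one third of the result. Return $Y\coloneqq g(\hat z)$.

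Under exact noise the answers would be independent with means $x_{i_j}/3$. By Fact~\ref{fact:replace}, whatever happened before the trial, $\E[Y]$ equals the expected output of the given algorithm under exact noise, and $\E[Y^2]\le1$. In particular $f(x)\cdot\E[Y]\ge1/3$.

Run $100$ trials and output the sign of their average. The deviations of the trials from their common mean are martingale differences, so the average has variance at most $1/100$. By Chebyshev's inequality its sign is wrong with probability at most $9/100$. The expected number of queries is $O(q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Dynamic noise sometimes costs a logarithm}\label{sec:main}

We will twice use the following standard bound on searching.

\begin{fact}\label{fact:search}
Consider a collection of groups of $m$ items each. In each group one item is hidden, uniformly and independently. A procedure adaptively inspects items, learning each time whether the item is hidden. If it makes at most $q$ inspections in expectation, then it finds at most $4q/m$ hidden items in expectation.
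\end{fact}

\begin{proof}
Call an inspection \emph{early} if fewer than $m/2$ items of its group have been inspected before. An early inspection finds a new hidden item with conditional probability at most $2/m$, so early inspections find at most $2q/m$ in expectation. Any other find occurs in a group with at least $m/2$ inspections, and there are at most $2q/m$ such groups in expectation.
\end{proof}

Now we define the function. For a large integer $L$, let
\[D\coloneqq3^L,\qquad\ell\coloneqq D^3,\qquad k\coloneqq\ell^9,\qquad K\coloneqq\ell^{19},\qquad\lambda\coloneqq\lceil33\log_2\ell\rceil.\]
Asymptotic notation refers to $L\to\infty$, and $L=\Theta(\log\ell)$. A \emph{name} is a string in $\{0,1\}^\lambda$. The input has three parts, of total length $\ell^{O(1)}$.
\begin{itemize}
\item \emph{Blocks} $X_1,\ldots,X_\ell\in\{0,1\}^K$. They define $b\in\{0,1\}^\ell$ by $b_t\coloneqq\Or(X_t)$.

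\item \emph{Boxes} $B(t,v,c)$, one for each $t\in[\ell]$, name $v$, and bit $c$. A box is a $k\times k$ array whose entries each consist of a flag bit and a name. If exactly one row has all its flags equal to $0$, the \emph{value} of the box is the bitwise XOR of the names in that row. Otherwise the value is undefined. A \emph{witness} for the value specifies that row and the position of a flag $1$ in every other row. Checking a witness requires reading fewer than $2k$ entries.

\item \emph{Cells} $C(v)$, one for each name $v$. A cell has room for one \emph{record}, which consists of a string $b'\in\{0,1\}^\ell$, an index in $[K]$ for each $t$ with $b'_t=1$, and a list of at most $\ell^{10}$ boxes with a claimed value and witness for each. This takes $O(\ell^{19}\log\ell)$ bits. The all-zero cell encodes a record with an empty list.
\end{itemize}
A string $y\in\{0,1\}^\ell$ determines a \emph{walk}: $v_0\coloneqq0^\lambda$, and $v_t$ is the value of $B(t,v_{t-1},y_t)$. If all these values are defined, we call $v_\ell$ the \emph{destination} of $y$. A \emph{noisy copy} of a string is obtained by flipping each bit independently with probability exactly $1/3$. The cell $C(a)$ is \emph{valid} if it encodes a record satisfying the following:
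\begin{enumerate}
\item[(i)] $b'=b$, and the index given for each $t$ with $b'_t=1$ points to a $1$ in $X_t$.
\item[(ii)] All the claimed values and witnesses are correct.
\item[(iii)] With probability at least $9/10$ over a noisy copy $y$ of $b'$, the walk of $y$, computed from the claimed values, uses only listed boxes and has destination $a$.
\end{enumerate}
Finally, $f$ is $1$ if some cell is valid and $0$ otherwise. This is a total function.

By Theorem~\ref{thm:fixed} and \eqref{eq:chain}, it is enough to prove the following and take $N\coloneqq\ell K=\ell^{20}$. Indeed, the lower bound below and the last inequality of \eqref{eq:chain} also give $\Rex(f)\ge\Omega(N)$.

\begin{restated}
$\Rex(f)\le O(\ell K)$, and $\Rdy(f)>\ell KL/240$ for all large $L$.
\end{restated}

\paragraph{The algorithm for exact noise.}
To \emph{read a bit reliably} means to take the majority of $O(\log\ell)$ queries to it. We choose the constant so that, with probability at least $99/100$, all reliable readings in a run are correct. We also use the result of \cite{FRPU94} that $\Or$ on $m$ bits can be computed with $O(m)$ noisy queries.
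\begin{enumerate}
\item For each $t$, independent runs of the $\Or$ algorithm on $X_t$ give i.i.d.\ samples that differ from $b_t$ with probability at most $1/3$. Use Lemma~\ref{lem:exact} (Appendix~\ref{sec:fixed}) to convert these into a bit $y_t$ that differs from $b_t$ with probability exactly $1/3$. Then $y$ is a noisy copy of $b$. The expected cost is $O(\ell K)$.
\item Follow the walk of $y$, reliably reading each box on it in full. Output $0$ if some value is undefined, and otherwise let $a$ be the destination. The cost is $O(\ell k^2\lambda\log\ell)=o(\ell K)$.
\item Read $C(a)$ reliably and check (iii), which depends only on the record. Check (ii) and the indices in (i) by reliable reading. The cost so far in this step is $O(\ell^{19}\log^2\ell)=o(\ell K)$. Then check that all blocks with $b'_t=0$ are all-zero, using one $\Or$ computation on at most $\ell K$ bits with error $1/100$. Output $1$ iff every check passes.
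\end{enumerate}
Step 3 decides whether $C(a)$ is valid, except with probability $2/100$ in total. So if $f=0$, the algorithm errs with probability at most $2/100$. If $f=1$, then by (i)--(iii) the destination is the name of a valid cell with probability at least $9/10$, and the algorithm errs with probability at most $12/100$. Truncating the run gives $\Rex(f)\le O(\ell K)$.

\bigskip
For the lower bound, let $Q\coloneqq\ell KL/240$, and note that $Q\le\ell^{21}$. We construct a random input together with an adversary, starting with the blocks.

\paragraph{The blocks and the adversary.}
Each block independently receives a type and a corresponding weight $w_t$:
\[\begin{array}{l|ccc}
\text{type}&\text{empty}&\text{ordinary}&\text{target}\\\hline
\text{probability}&1/2&1/4&1/4\\
\text{weight }w_t&-1&-2(D-1)&2D
\end{array}\]
An empty block is all-zero. Every other block has a single $1$, its \emph{needle}, at a uniformly random position. The \emph{score} of $y\in\{0,1\}^\ell$ is $Z(y)\coloneqq\sum_tw_ty_t$, and $y$ \emph{passes} if $Z(y)\ge\ell/12$.

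The adversary adds noise only at needles. It answers the first $G_t$ queries to the needle of block $t$ incorrectly and all later ones correctly, where the \emph{delay} $G_t$ is random. For a target block,
\[\Pr[G_t=j]=\tfrac23\cdot3^{-j}\quad(0\le j<L)\qquad\text{and}\qquad\Pr[G_t=L]=3^{-L}=1/D.\]
For an ordinary block, $G_t$ has this law conditioned on $G_t<L$.

This is a legal dynamic adversary. After $j<L$ wrong answers and no correct one, its rate for a target needle is $1/3$, and its rate for an ordinary needle is $(3^{-j-1}-3^{-L})/(3^{-j}-3^{-L})\le1/3$. All its other rates are $0$. In the analysis we imagine that the delays are drawn in advance, independently for different blocks.

The next two claims say that exact noise produces a passing string, whereas an algorithm facing this adversary does not.

\begin{claim}\label{clm:pass}
With probability $1-o(1)$ over the types, a noisy copy of $b$ passes with probability at least $9/10$.
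\end{claim}

\begin{proof}
From the table, $\E[w_t]=0$ and $\E[w_tb_t]=1/2$. Given the types, a noisy copy has $\E[y_t]=(1+b_t)/3$, so $\E[w_ty_t]=1/6$. The terms $w_ty_t$ are independent and have magnitude at most $2D$. By Chebyshev's inequality, $\Pr[Z(y)<\ell/12]\le4D^2\ell/(\ell/12)^2=576/D$ over both the types and $y$. Now apply Markov's inequality.
\end{proof}

\begin{claim}\label{clm:fail}
Suppose an algorithm makes at most $Q$ queries to the blocks, answered by the adversary, and then submits at most $Q$ strings. The probability that some submitted string passes is at most $1/10+o(1)$.
\end{claim}

\begin{proof}
We may fix the algorithm's coins. Call a block \emph{loud} if it has a needle with delay less than $L$, and \emph{quiet} otherwise. We tell the algorithm in advance which blocks are loud, along with their needle positions and delays.

This information says nothing about the mean of any weight. For a loud block with given position and delay, the odds of target to ordinary are $(D-1):D$. So the conditional mean of $w_t$ is proportional to
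\[(D-1)\cdot2D-D\cdot2(D-1)~=~0.\]
A quiet block is empty (prior probability $1/2$) or is a target with delay $L$ (prior probability $1/(4D)$). So the conditional mean of $w_t$ is proportional to $-1/2+2D/(4D)=0$.

The algorithm can now predict the answer to every query to a loud block. In a quiet block, the first $L$ queries to any position return $0$. The next query, which we call a \emph{probe}, reveals whether that position holds a needle, and later queries to it reveal nothing more. There are at most $Q/L=\ell K/240$ probes.

Each possible view of the algorithm is an intersection of events that concern single blocks, so the blocks remain independent given the view. Consider a quiet block in which no probe has succeeded. Its posterior gives relative mass $1/2$ to being empty, and relative mass $1/(4DK)$ to each unprobed position of a needle. Two things follow. First, the conditional mean of its weight is at most $0$. Second, the next probe in it succeeds with probability at most $1/(2DK)$. Thus the number $U$ of successful probes satisfies $\E[U]\le\ell/(480D)$, and
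\[\Pr[2DU\ge\ell/24]~\le~1/10.\]

Condition on a final view with $2DU<\ell/24$, and consider a submitted string $y$, which is now fixed. Blocks with a successful probe contribute less than $\ell/24$ to $Z(y)$. The other blocks contribute independent terms, each with mean at most $0$ and with values in $[-2D,2D]$. By Hoeffding's inequality these sum to at least $\ell/24$ with probability at most
\[\exp\Bigl(-\frac{2(\ell/24)^2}{16D^2\ell}\Bigr)~=~\exp(-D/4608).\]
Since $Q\le D^{63}$, a union bound over the submitted strings finishes the proof.
\end{proof}

\paragraph{The boxes and the cells.}
We use the boxes to store a branching program that computes the score. Its \emph{nodes} are the source $(0,0,1)$ and all integer triples $(t,z,\tau)$ with $1\le t<\ell$, $|z|\le2Dt$, and $\tau\in[\ell^7]$. Here $z$ is a partial score and $\tau$ is a \emph{tag}. There are at most $5D\ell^9+1<\ell^{10}/2$ nodes.

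The source is named $0^\lambda$. We give distinct, uniformly random nonzero names to the other nodes and to one further object, the \emph{address}. Let $a$ be the name of the address. All these names are said to be \emph{in use}.

A node $(t-1,z,\tau)$ with name $v$ \emph{owns} the two boxes $B(t,v,c)$ for $c\in\{0,1\}$. Each of them gets a \emph{payload}:
\begin{itemize}
\item If $t<\ell$, the payload is the name of $(t,z+w_tc,\tau')$, where $\tau'$ is a uniformly random tag chosen independently for this box.
\item If $t=\ell$, the payload is $a$ when $z+w_\ell c\ge\ell/12$, and $0^\lambda$ otherwise.
\end{itemize}
Each owned box also gets an independent random \emph{layout}. One uniformly random entry in each row is \emph{marked}, and one uniformly random row is \emph{special}. The marked entry of the special row has flag $0$ and holds the payload. The other marked entries have flag $1$. Every other bit of the box is $0$. Thus the value of the box is its payload. All unowned boxes and all cells are zero.

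Call the resulting input $x$. No cell is valid, so $f(x)=0$. The walk of any $y$ uses only owned boxes, of which there are fewer than $\ell^{10}$, and its destination is $a$ iff $y$ passes. By Claim~\ref{clm:pass}, with probability $1-o(1)$ we can therefore turn $x$ into a $1$-input $x'$ by writing a record in $C(a)$ and changing nothing else.

Run an algorithm on $x$ and on $x'$ with the same coins and the same delays. The two runs agree until $C(a)$ is queried. So a correct algorithm must query $C(a)$ on $x$ with probability at least $1/3-o(1)$, taken over the construction, the noise, and the coins. The following claim shows that this is impossible at cost $Q$, which proves the theorem.

\begin{claim}\label{clm:cell}
An algorithm of cost $Q$ queries $C(a)$ on $x$ with probability at most $1/10+o(1)$.
\end{claim}

\begin{proof}
The adversary ignores the coins, so we may fix them. We help the algorithm in two ways. A query to a box reveals the whole entry containing the queried bit. Also, when the marked entry of the special row of an owned box is first queried, we announce that the box has been \emph{opened}.

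A name is \emph{known} if it is $0^\lambda$ or is the payload of an opened box. A name $v$ is \emph{touched} if $C(v)$ or some box $B(t,v,c)$ has been queried. A name is \emph{fresh} if it is neither known nor touched. We stop the run as soon as one of the following happens:
\begin{enumerate}
\item[(a)] More than $\ell^3$ boxes have been opened.
\item[(b)] A name that is in use but not known is touched.
\item[(c)] A box $B(t,v,c)$ with $t<\ell$ is opened, and its payload was already known.
\item[(d)] A box with payload $a$ is opened.
\end{enumerate}
The cell $C(a)$ cannot be queried unless (b) or (d) occurs. It therefore suffices to bound the probability of stopping for each of the four reasons.

\smallskip\noindent\emph{Reason (a).}
Condition on everything except the marked positions, and apply Fact~\ref{fact:search} with rows as groups. The expected number of marked entries found is at most $4Q/k$. Next, condition on everything except the special rows, and apply Fact~\ref{fact:search} with boxes as groups and rows as items. Here a row is inspected when its marked entry is found. The expected number of opened boxes is thus at most $16Q/k^2=\ell^2L/15$. By Markov's inequality, (a) has probability $O(L/\ell)=o(1)$.

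\smallskip\noindent\emph{Reason (b).}
Condition on a history that has not stopped. The objects whose names are not yet known have uniformly random distinct names among the fresh ones. There are at most $\ell^{10}$ such objects and at least $2^{\lambda-1}$ fresh names. So (b) has probability at most $Q\cdot\ell^{10}/2^{\lambda-1}=O(\ell^{-2})$.

\smallskip\noindent\emph{Reason (c).}
The tag $\tau'$ chosen for a box affects nothing in the run before that box is opened. When the box is opened, $\tau'$ equals the tag of a node with a known name with probability at most $(\ell^3+1)/\ell^7$. At most $\ell^3+1$ boxes are opened before the run stops, so (c) has probability $O(1/\ell)$.

\smallskip\noindent\emph{Reason (d).}
We compare the run with an \emph{ideal} run, in which queries to blocks are answered as before but the rest of the input is simulated without looking at the blocks.

In the ideal run, every known name carries a binary string, its \emph{prefix}. The name $0^\lambda$ carries the empty prefix. A name $v$ with a prefix $p$ of length $t-1$ owns $B(t,v,0)$ and $B(t,v,1)$, which have independent random layouts. Suppose $B(t,v,c)$ is opened. If $t<\ell$, its payload is a uniformly random fresh name, which receives the prefix $pc$. If $t=\ell$, its payload is $0^\lambda$ and the string $pc$ is \emph{submitted}. Queries to all other boxes and to cells return zero. The ideal run is an algorithm of the kind considered in Claim~\ref{clm:fail}, so it submits a passing string with probability at most $1/10+o(1)$.

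Fix the blocks, their types, and the delays. We check by induction on its length that every history that has not stopped is at most as likely in the real run as in the ideal run.
\begin{itemize}
\item A query to a block has the same answer in both runs.
\item A query to a cell, or to a box not owned by a known name, returns zero in both runs unless the real run stops.
\item For a box owned by a known name, the layout has the same conditional law in both runs.
\item Suppose such a box is opened and the real run does not stop. If $t=\ell$, the payload is $0^\lambda$ in both runs. If $t<\ell$, the real payload is the name of a node that was not previously known. As noted for reason (b), this name is uniform among the fresh names, as in the ideal run.
\end{itemize}
In a real history that has not stopped, the name with prefix $p$ belongs to a node whose partial score is $\sum_sw_sp_s$. So the next query triggers (d) only if it opens a box whose opening, in the ideal run, submits a passing string. Given the history, this opening is equally likely in the two runs. Now sum over histories and average over the blocks, types, and delays. The probability of stopping for reason (d) is at most the probability that the ideal run submits a passing string, which is at most $1/10+o(1)$.
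\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Open questions}\label{sec:open}

\begin{open}
Is $\Rdy(f)\le O(n+\Rex(f))$ for every function $f$ on $n$ bits?
\end{open}

Our separation needs an input that is polynomially longer than the cost of the algorithm, since the branching program must stay mostly unread. An algorithm that can afford to query every bit could try the method of Theorem~\ref{thm:nonadaptive}. The obstacle is that an exact-noise algorithm may decide adaptively how often to repeat each query.

\begin{open}
Is there a monotone total function $f$ with $\Rdy(f)\ge\omega(\Rst(f))$?
\end{open}

Both the boxes and the cheat sheet in our construction are far from monotone. It would also be interesting to know whether the two adversaries can be separated by a graph property or by another naturally occurring function.

\appendix
\section{Proof of Theorem~\ref{thm:fixed}: Fixed rates never cost more}\label{sec:fixed}

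We use the linear Bernoulli factory, introduced in its fast form by Nacu and Peres \cite{NP05}, with the following bound of Huber \cite{Hub16}. For all $C>1$ and $0<\varepsilon<1$ there is a procedure that, given i.i.d.\ tosses of a coin with unknown heads probability $p\le(1-\varepsilon)/C$, outputs heads with probability exactly $Cp$ and uses $O(C/\varepsilon)$ tosses in expectation.

\begin{lemma}\label{lem:exact}
Suppose we have i.i.d.\ samples, each of which differs from an unknown bit $\beta$ with the same unknown probability $\theta\le1/3$. Using $O(1)$ samples in expectation, we can output a bit that differs from $\beta$ with probability exactly $1/3$.
\end{lemma}

\begin{proof}
Write bits as $\pm1$. By taking majorities of constantly many samples, we may assume $\theta\le1/16$. A sample has mean $\beta(1-2\theta)$. Let $u\coloneqq\theta(1-\theta)\le1/16$. Two samples disagree with probability $2u$. The linear factory with $C=4$ and $\varepsilon=1/2$ therefore gives a coin with heads probability $8u$, at $O(1)$ expected samples per toss.

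We use the series $\sum_{j\ge0}\binom{2j}{j}s^j=(1-4s)^{-1/2}$, valid for $0\le s<1/4$. (Sherstov \cite{She13} uses the same kind of expansion of the sign function to make polynomials robust.) Its value is $\sqrt2$ at $s=1/8$, and $1/(1-2\theta)$ at $s=u$. Choose $J$ with $\Pr[J=j]=\binom{2j}{j}8^{-j}/\sqrt2$, so that $\E[J]=O(1)$. Toss the $8u$-coin $J$ times. If every toss is heads, take a new sample, and otherwise take a uniformly random sign. The result has mean
\[\beta(1-2\theta)\cdot\frac1{\sqrt2}\sum_{j\ge0}\binom{2j}{j}u^j~=~\frac{\beta}{\sqrt2}.\]
Output this result with probability $\sqrt2/3$, and a uniformly random sign otherwise. The output has mean $\beta/3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take an algorithm for exact noise with error $1/10$ and cost $O(\Rex(f))$. Against a coordinatewise adversary, the answers to queries to $x_i$ are i.i.d.\ with error probability $\nu_i\le1/3$. Answer each query of the algorithm by applying Lemma~\ref{lem:exact} to new queries to the same bit. This reproduces exact noise perfectly, at $O(1)$ expected queries per step. Truncating the run by Markov's inequality gives an algorithm with error at most $1/3$ and cost $O(\Rex(f))$.
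\end{proof}

\end{document}
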